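# Anomalous Flavor $\mathcal U(1)$ Without a Unit Charge: Predictive Texture for Normal Neutrino Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a supersymmetric model in which one anomalous $\mathcal U(1)$, with no other flavor symmetry, explains the charged fermion hierarchies and leaves five real parameters in the neutrino mass matrix. The flavons have charges $-9,-15,-17$. Charges that they cannot compensate produce holomorphic zeros and keep the kinetic mixing of the lepton doublets near $10^{-3}$. The ordering is normal, the lightest neutrino is massless, and the Dirac phase lies within about $16^\circ$ of $180^\circ$. If one further singlet breaks CP spontaneously, its phase reaches the CKM matrix but not the neutrino couplings. Four parameters then remain, and they predict $\delta=180^\circ$, $\sin^2\theta_{23}=0.514\pm0.015$ and $m_{\beta\beta}=3.7$ meV. We also prove that three flavons are the minimum: with diagonal charged leptons and any number of right-handed neutrinos, an Abelian symmetry broken by one or two flavons gives no viable prediction of $\delta$ for $m_1=0$.

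---

Shafi and Tavartkiladze [1] showed that an anomalous flavor $\mathcal U(1)$ can generate the bi-maximal texture of [2] together with the charged fermion hierarchies. That texture gives $\theta_{12}=45^\circ$, $\theta_{13}=0$ and inverted ordering, and it leaves $\theta_{23}$ free. The first two predictions have failed, and the known repairs need some tuning [3]. The latest global fits also prefer normal ordering, by $\Delta\chi^2\simeq14$ when all atmospheric data are included [4,5].

Abelian symmetries can still give exact relations. Two vanishing entries or cofactors leave five parameters and a nonzero lightest mass [6], and seesaw zeros can give other relations of the same strength [7]. A recent gauged $\mathcal U(1)$ model combines the charged fermion hierarchies with one vanishing cofactor [8], which leaves seven parameters. With two right-handed neutrinos one mass vanishes, but the predictive zero textures then require inverted ordering [9]. Fewer parameters are usually obtained from non-Abelian groups with vacuum alignment [10].

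In this paper a single anomalous $\mathcal U(1)$ gives a normal-ordered matrix with five parameters, or four if CP is broken spontaneously. We include every operator that the symmetry allows, also in the Kähler potential, and we derive the flavon vacuum. The texture is

$$
m_{\alpha\beta}=d_\alpha d_\beta\,\hat m_{\alpha\beta},\qquad
\hat m=\begin{pmatrix}1&2\kappa-1&1\\ 2\kappa-1&1&1\\ 1&1&1/\kappa\end{pmatrix},\qquad \alpha,\beta=e,\mu,\tau . \tag{1}
$$

The phases of the $d_\alpha$ are unphysical, so the parameters are the three $|d_\alpha|$ and the complex number $\kappa$.

We first work out what (1) predicts. It has the null vector $n=(1/d_e,\,1/d_\mu,\,-2\kappa/d_\tau)$, and

$$
n_e\,m_{e\tau}=n_\mu\,m_{\mu\tau}. \tag{2}
$$

Conversely, suppose that a rank two matrix obeys (2), with $m_{ee}$, $m_{e\tau}$ and all $n_\alpha$ nonzero. Put $d_e^2=m_{ee}$, $d_\tau=m_{e\tau}/d_e$ and $d_\mu=d_en_e/n_\mu$. Then (2) and $mn=0$ give the form (1).

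Write $U^TmU={\rm Diag}(\lambda_1,\lambda_2,\lambda_3)$, with $|\lambda_j|=m_j$ and $U$ in the standard parametrization. If $\lambda_k=0$, then $n$ is the $k$-th column of $U$, and (2) becomes

$$
\sum_j\lambda_jU^*_{\tau j}R_{jk}=0,\qquad R_{jk}\equiv U^*_{ej}U_{ek}-U^*_{\mu j}U_{\mu k}. \tag{3}
$$

Here

$$
\begin{aligned}
R_{31}&=c_{13}\left[s_{12}s_{23}c_{23}+c_{12}s_{13}(1+s_{23}^2)e^{i\delta}\right],\\
R_{32}&=c_{13}\left[-c_{12}s_{23}c_{23}+s_{12}s_{13}(1+s_{23}^2)e^{i\delta}\right],\\
R_{21}&=s_{12}c_{12}\left[2-s_{23}^2-s_{13}^2(1+s_{23}^2)\right]+s_{23}c_{23}s_{13}\left(c_{12}^2e^{i\delta}-s_{12}^2e^{-i\delta}\right).
\end{aligned}\tag{4}
$$

Inverted ordering ($k=3$) would need $|U_{\tau1}R_{31}|>|U_{\tau2}R_{32}|$, since $m_2>m_1$. The difference of the squares of the two sides is linear in $\cos\delta$, so it suffices to test $\delta=0$ and $\pi$. There the ratio of the two sides is

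$$
|\tan(\theta_{12}\mp\varphi_1)\tan(\theta_{12}\pm\varphi_2)|,\qquad \tan\varphi_1=s_{13}\cot\theta_{23},\quad \tan\varphi_2=\frac{s_{13}(1+s_{23}^2)}{s_{23}c_{23}} .
$$

The $3\sigma$ ranges of [4] give $\theta_{12}\le34.5^\circ$, $6.7^\circ<\varphi_1<10^\circ$ and $22^\circ<\varphi_2<26.7^\circ$. Both ratios are therefore below one, and the ordering must be normal.

For $k=1$, the phase of (3) fixes the Majorana phase, and its modulus gives

$$
\sqrt{\frac{\Delta m^2_{21}}{\Delta m^2_{31}}}=\frac{|U_{\tau3}|\,|R_{31}|}{|U_{\tau2}|\,|R_{21}|}. \tag{5}
$$

We take from [4]

$$
s_{12}^2=0.3033(57),\quad s_{13}^2=0.02212(55),\quad \Delta m^2_{21}=7.42(7)\cdot10^{-5}\,{\rm eV}^2,\quad \Delta m^2_{31}=2.506(15)\cdot10^{-3}\,{\rm eV}^2 .
$$

The left side of (5) is then $0.1721$. For $0.44\le s_{23}^2\le0.59$ the right side increases with $\cos\delta$. Indeed, the logarithmic slope of $|R_{31}|^2$ exceeds $0.47$, while those of $|U_{\tau2}|^2$ and $|R_{21}|^2$ stay below $0.29$ and $0.13$. At $\delta=\pi$ the right side decreases with $s_{23}^2$, and it equals $0.1743$ and $0.1690$ at $s_{23}^2=0.51$ and $0.52$. Solutions thus exist only for $s_{23}^2\ge0.514$. Direct evaluation of (3) and (5) gives

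| $\sin^2\theta_{23}$ | 0.514 | 0.530 | 0.546 | 0.587 |
|---|---|---|---|---|
| $\lvert\delta-180^\circ\rvert$ | $0$ | $7^\circ$ | $10^\circ$ | $16^\circ$ |
| $m_{\beta\beta}$ (meV) | 3.7 | 3.6 | 3.5 | 3.2 |

The last column is the $3\sigma$ upper limit on $\theta_{23}$. The fit [4] finds $s_{23}^2=0.546^{+0.017}_{-0.024}$ and $\delta=194^{+22}_{-20}$ degrees, in agreement with the table.

If $\kappa$ is real, CP is conserved and only the first column survives. It corresponds to

$$
\kappa=0.611,\qquad (|d_e|,|d_\mu|,|d_\tau|)=(1.914,\ 5.358,\ 4.009)\ {\rm meV}^{1/2}, \tag{6}
$$

and the predictions are

$$
m_1=0,\qquad \delta=180^\circ,\qquad \sin^2\theta_{23}=0.514\pm0.015,\qquad m_{\beta\beta}=3.7\ {\rm meV},\qquad \textstyle\sum m_i=58.7\ {\rm meV}. \tag{7}
$$

The error combines $0.012$ from $\theta_{12}$, $0.008$ from $\theta_{13}$ and $0.002$ from the splittings. The predicted angle lies between the best fits of [4] and [5]. The latter is $s_{23}^2=0.480$, with no significant deviation from maximal mixing.

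## 1 Model with three flavons

We work in the MSSM with an anomalous $\mathcal U(1)$. Its anomalies are cancelled by the Green–Schwarz mechanism, and it has a Fayet–Iliopoulos term $\xi>0$ [11]. All coefficients are of order one in units of a cutoff $M_*$, which we set to one. We introduce three flavons and two further singlets,

$$
Q_X=-9,\quad Q_Y=-15,\quad Q_Z=-17,\qquad Q_{S_1}=45,\quad Q_{S_2}=51 . \tag{8}
$$

The most general superpotential for these fields is

$$
W=S_1(a_1X^5+a_2Y^3)+S_2(b_1Z^3+b_2X^4Y)+{\cal O}(S^2). \tag{9}
$$

We take the supersymmetric vacuum with $S_1=S_2=0$, in which both brackets vanish. If one flavon vanished, all three would, and the $D$-term could not be cancelled. So all three are nonzero.

The componentwise ratio $(x,y,z)$ of any two such solutions obeys $x^5=y^3$ and $z^3=x^4y$. These equations force $(x,y,z)=(t^9,t^{15},t^{17})$ for some $t$. The solutions therefore form one complexified gauge orbit, and the condition $9|X|^2+15|Y|^2+17|Z|^2=\xi$ fixes the point on it. Up to factors of order one,

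$$
\langle X\rangle=t^9,\qquad\langle Y\rangle=t^{15},\qquad\langle Z\rangle=t^{17}. \tag{10}
$$

We choose $t=0.81$, so that the VEVs are $0.15$, $0.042$ and $0.028$.

The rule that VEVs follow charges is due to Maekawa [12], whose models contain a flavon of charge $-1$. Here there is none. A superpotential operator of charge $q$ has a coefficient of order $t^q$ if $q$ belongs to

$$
\Gamma=\{9i+15j+17k:\ i,j,k\ge0\},
$$

and is absent otherwise. Besides the negative charges, this forbids the *gaps*

$$
1\text{–}8,\quad 10\text{–}14,\quad 16,\quad 19\text{–}23,\quad 25,\ 28,\ 29,\ 31,\ 37,\ 38,\ 40,\ 46,\ 55 . \tag{11}
$$

To check the list, write $q=17k+3j$ with $k=0,1,2$. Then $q\in\Gamma$ exactly when $j\ge0$ and $j\ne1,2,4,7$. The gaps play the role that holomorphic zeros play in models with several $\mathcal U(1)$ factors [13]. A similar gap, at weight two, is used in modular models [14].

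We give the matter fields $SU(5)$-universal charges and add four right-handed neutrinos:

$$
\begin{gathered}
Q_{10_{1,2,3}}=\left(\tfrac{61}2,\tfrac{39}2,\tfrac92\right),\qquad Q_{\bar5_{e,\mu,\tau}}=\left(\tfrac52,-\tfrac52,-\tfrac92\right),\qquad Q_{h_u}=-Q_{h_d}=-9,\\
Q_{N_e,N_\mu,N_\tau,N_0}=\left(\tfrac{31}2,\tfrac{23}2,\tfrac{27}2,\tfrac{37}2\right).
\end{gathered}\tag{12}
$$

Only the matter fields have half-integer charges, so matter parity is an exact remnant of $\mathcal U(1)$.

The charges of the operators $l_\alpha N_ah_u$ and $N_aN_b$ are, respectively,

$$
\begin{pmatrix}\mathbf9&5&7&12\\4&\mathbf0&2&7\\2&-2&\mathbf0&5\end{pmatrix},\qquad
\begin{pmatrix}31&\mathbf{27}&29&\mathbf{34}\\ \mathbf{27}&23&25&\mathbf{30}\\29&25&\mathbf{27}&\mathbf{32}\\ \mathbf{34}&\mathbf{30}&\mathbf{32}&37\end{pmatrix}. \tag{13}
$$

Only the bold entries lie in $\Gamma$. The direct operators $l_\alpha l_\beta h_u^2$ all have negative charge. To all orders in the flavons, the neutrino superpotential is therefore

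$$
W_\nu=\sum_\alpha y_\alpha l_\alpha N_\alpha h_u+M_DN_eN_\mu+\tfrac12M_\tau N_\tau^2+N_0\sum_\alpha\mu_\alpha N_\alpha , \tag{14}
$$

with

$$
y_\alpha\sim(X,1,1),\qquad M_D\sim M_\tau\sim X^3,\qquad \mu_\alpha\sim(Z^2,Y^2,YZ).
$$

Let $M_N$ be the $3\times3$ mass matrix of the $N_\alpha$, and define

$$
w=M_N^{-1}\mu=\left(\frac{\mu_\mu}{M_D},\frac{\mu_e}{M_D},\frac{\mu_\tau}{M_\tau}\right),\qquad M_0=\mu^Tw=\frac{2\mu_e\mu_\mu}{M_D}+\frac{\mu_\tau^2}{M_\tau}.
$$

Integrating out the four singlets gives

$$
m_{\alpha\beta}=v_u^2\,y_\alpha y_\beta\left(\frac{w_\alpha w_\beta}{M_0}-(M_N^{-1})_{\alpha\beta}\right).
$$

This has the algebraic form of the minimal extended seesaw [15], although here all singlets are superheavy. It is exactly the texture (1), with

$$
d_\alpha=\frac{v_u\,y_\alpha w_\alpha}{\sqrt{M_0}},\qquad \kappa=-\frac{M_D\,\mu_\tau^2}{2M_\tau\,\mu_e\mu_\mu}. \tag{15}
$$

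The charges give $\kappa\sim1$ and $d_e:d_\mu:d_\tau\sim t^7:t^2:1=0.23:0.66:1$. These ratios are about a factor of two from those in (6). The overall scale is $v_u^2/(t^{27}M_*)$, so $M_*\sim3\cdot10^{17}$ GeV. No separate Majorana scale is needed.

For the charged fermions, (11) and (12) give

$$
Y_e\sim Y_d^T\sim\begin{pmatrix}t^{42}&0&0\\0&t^{26}&0\\t^{35}&t^{24}&t^{9}\end{pmatrix},\qquad
Y_u\sim\begin{pmatrix}t^{52}&t^{41}&t^{26}\\t^{41}&t^{30}&t^{15}\\t^{26}&t^{15}&1\end{pmatrix}, \tag{16}
$$

where the rows of $Y_e$ refer to $l_e,l_\mu,l_\tau$. The four zeros have the charges $31,16,37,11$. We obtain $\lambda_t\sim1$, $\tan\beta\sim20$ and the following estimates, which we compare with approximate high-scale values [16].

| Quantity | Model | Observed |
|---|---|---|
| $m_u/m_t$ | $t^{52}=1.7\cdot10^{-5}$ | $6\cdot10^{-6}$ |
| $m_c/m_t$ | $t^{30}=1.8\cdot10^{-3}$ | $2.7\cdot10^{-3}$ |
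| $m_d/m_b,\ m_e/m_\tau$ | $t^{33}=1.0\cdot10^{-3}$ | $9\cdot10^{-4},\ 2.8\cdot10^{-4}$ |
| $m_s/m_b,\ m_\mu/m_\tau$ | $t^{17}=0.028$ | $0.018,\ 0.059$ |
| $V_{us}$ | $t^{11}=0.10$ | $0.225$ |
| $V_{cb}$ | $t^{15}=0.042$ | $0.04$ |
| $V_{ub}$ | $t^{26}=0.0042$ | $0.0035$ |

All agree within a factor of $3.5$. The coefficients in $Y_e$ and $Y_d$ are taken to be independent, since $SU(5)$ is broken.

The charges are $SU(5)$-universal and $Q_{h_u}+Q_{h_d}=0$. Hence the three mixed gauge anomalies are equal in GUT normalization, and the $U(1)_Y\,\mathcal U(1)^2$ anomaly vanishes, as the Green–Schwarz mechanism requires. As in [1], the size of the $\mu$-term is not explained.

We must now check that (1) survives in the physical basis. A diagonal rescaling of the doublets only changes the $d_\alpha$. Diagonal kinetic terms, and the usual running due to the charged lepton Yukawa couplings, therefore have no effect on the predictions. Three effects are off-diagonal.

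(i) A kinetic term between doublets whose charges differ by $\Delta$ needs a monomial and a conjugate monomial with $s\in\Gamma$ and $s+\Delta\in\Gamma$. Its size is $t^{2s+\Delta}$. For the pairs $\mu\tau$, $e\tau$, $e\mu$ we have $\Delta=2,7,5$, and the smallest $s$ is $15,17,27$. Thus

$$
K_{\mu\tau}\sim t^{32}=1.2\cdot10^{-3},\qquad K_{e\tau}\sim t^{41}=1.8\cdot10^{-4},\qquad K_{e\mu}\sim t^{59}. \tag{17}
$$

With a flavon of unit charge, $K_{\mu\tau}$ would be of order $t^2$ and (5) would be lost.

(ii) By the same counting, the kinetic matrix $K_c$ of the $e^c_i$ has $12$, $13$, $23$ entries of order $t^{41},t^{26},t^{15}$. The $\mu\tau$, $e\tau$, $e\mu$ entries of $Y_eK_c^{-1}Y_e^\dagger$ are then of order $t^{50},t^{77},t^{109}$. The corresponding left-handed rotations are $t^{32},t^{59},t^{57}$.

(iii) The singlet thresholds induce kinetic mixing of order $y_\alpha y_\beta/16\pi^2$ [17]. This is about $6\cdot10^{-3}$ for $\mu\tau$, and $10^{-3}$ for the pairs containing $e$.

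We estimate that together these effects shift $s_{23}^2$ by $0.01$ or less, which is below the error in (7). This estimate depends on the unknown coefficients. It also assumes that the soft terms add no appreciable flavor violation.

So far $\kappa$ is complex, and the data require its phase to be small. This is explained if CP is a symmetry of the Lagrangian. All coefficients are then real, and (9) has a solution with real $X,Y,Z$. To break CP we use the mechanism of Nir and Rattazzi [18], adding singlets with $Q_T=-26$ and $Q_{S_3}=52$:

$$
W_3=S_3\left(T^2+c_1TXZ+c_2X^2Z^2\right). \tag{18}
$$

For $c_1^2<4c_2$ we get $\langle T\rangle=\omega\langle XZ\rangle$, with $\omega$ complex and of order one.

Since $26\in\Gamma$, no zero is filled. The field $T$ enters an operator of charge $q$ only if $q-26\in\Gamma$. This fails for $q=45,51$, so (9) is unchanged. It also fails for $q=0,9,27,30,32,34$, which are all the charges occurring in (14). Hence $\kappa$ is real.

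The condition does hold for $q=41$ and $26$. The entries $(Y_u)_{12}$ and $(Y_u)_{13}$ thus contain $a+b\omega$ and $a'+b'\omega$, with independent real coefficients. They control $V_{us}$ and $V_{ub}$ at leading order, so the CKM phase is unsuppressed. In the lepton mixing, $\omega$ appears only through corrections of order $t^{32}$ or smaller. The predictions (7) follow. In this version the baryon asymmetry must come from a source other than standard leptogenesis.

## 2 Why three flavons are needed

One may ask whether a smaller flavon sector could do as well, perhaps with more right-handed neutrinos. Consider any supersymmetric tree-level seesaw with an Abelian symmetry and an invertible singlet mass matrix. Assume that the charged lepton masses and the doublet kinetic terms are diagonal in the charge basis. Assume also that every holomorphic coupling which the flavons can compensate is present with an independent coefficient, including $l_\alpha l_\beta h_u^2$. We prove the following.

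*Suppose that $\det m$ vanishes identically and that $m$ obeys some further algebraic relation. Then either an entry or a cofactor of $m$ vanishes identically, or $m$ has the form (1) up to a permutation of flavors. In the second case the model has at least three flavons.*

Without a further relation, a generic rank two matrix is allowed and $\delta$ is free. The first alternative is excluded for $m_1=0$. The cofactors are proportional to $U_{\alpha1}U_{\beta1}$, and none of these vanishes. A zero entry would need $|z_\alpha z_\beta|=m_3/m_2\simeq5.8$, where $z_\alpha=U_{\alpha2}/U_{\alpha3}$. But within $3\sigma$ we have $3.4<|z_e|<4.0$ and $|z_{\mu,\tau}|<1.15$. The statement therefore implies the bound announced in the abstract.

**Setting.** Let $\mathcal M$ be the mass matrix of all neutral leptons. Call $ab$ a *link* if $\mathcal M_{ab}$ is allowed, the case $a=b$ included. Integrating out the singlets sets $N_a=x_a\cdot\nu$, with $x_a\in\mathbb C^3$. For the flavors put $x_\alpha=\mathbf e_\alpha$, the unit vectors. If $\mathbf m_\alpha$ are the columns of $m$, then

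$$
\sum_b\mathcal M_{ab}x_b=0\ \ (a\text{ a singlet}),\qquad \sum_b\mathcal M_{\alpha b}x_b=\mathbf m_\alpha,\qquad \delta m=\sum_{a,b}\delta\mathcal M_{ab}\,x_ax_b^T . \tag{19}
$$

Take generic couplings, and suppose that no entry or cofactor vanishes. The columns then span a plane $\Pi$, no two of them are parallel, and no $\mathbf e_\alpha$ lies in $\Pi$.

The variations that preserve $\det m=0$ form the five-dimensional space spanned by $pv^T+vp^T$, with $p\in\Pi$ and $v\in\mathbb C^3$. By (19), every link therefore has an end with $x_a\in\Pi$. The further relation confines $\delta m$ to a proper subspace. So there is a nonzero bilinear form $B(p,v)$ on $\Pi\times\mathbb C^3$, symmetric on $\Pi\times\Pi$, which vanishes on every link. In particular $B(\mathbf m_\alpha,\mathbf e_\alpha)=0$.

Now group the nonzero $x_a$ by direction, writing $x_a=\xi_ap$. Use $\mathbf e_\alpha$ and $\mathbf m_\alpha$ as the representatives of their directions. Let $\Omega_{pp'}$ be the sum of $\xi_a\mathcal M_{ab}\xi_b$ over the groups $p$ and $p'$, and call these directions *neighbors* if $\Omega_{pp'}\neq0$. By (19),

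$$
\sum_{p'}\Omega_{pp'}\,p'=\begin{cases}\mathbf m_\alpha&\text{if }p=\mathbf e_\alpha,\\0&\text{otherwise.}\end{cases} \tag{20}
$$

A direction other than an $\mathbf e_\alpha$ thus has either no neighbor or at least three.

**The texture.** Suppose first that $B$ has rank one, $B(p,v)=\ell(p)L(v)$. The form $\ell$ vanishes on at most one column. So $L$ vanishes on two unit vectors, say $\mathbf e_e$ and $\mathbf e_\mu$, and then $\ell(\mathbf m_\tau)=0$. Symmetry of $B$ gives $L(\mathbf m_\tau)=0$, that is $m_{\tau\tau}=0$, which we have excluded.

Hence $B$ has rank two, and exactly one direction $q$ obeys $B(\Pi,q)=0$. Any direction other than $q$ has at most one neighbor in $\Pi$. It follows that the only directions outside $\Pi$ which can have neighbors are $q$ and the $\mathbf e_\alpha$. Moreover, if $\mathbf e_\alpha\nparallel q$, its only neighbor is $\mathbf m_\alpha$.

If $q$ were in $\Pi$, a column not parallel to $q$ would have one or two neighbors, which is impossible. So $q\notin\Pi$, and $B$ is nondegenerate on $\Pi$.

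A direction in $\Pi$ that has neighbors must now have exactly three: $q$, one $\mathbf e_\alpha\nparallel q$, and its $B$-orthogonal direction in $\Pi$. These directions are therefore the columns $\mathbf m_\alpha$ with $\mathbf e_\alpha\nparallel q$. Orthogonality acts on them as an involution $\alpha\to\alpha'$, and (20) reads

$$
\mathbf e_\alpha+a_\alpha\mathbf m_{\alpha'}+c_\alpha q=0,\qquad a_\alpha=a_{\alpha'}\ne0,\quad c_\alpha\ne0 . \tag{21}
$$

If $q$ were parallel to a unit vector, (21) would make an entry of $m$ vanish. So all three columns take part. A nondegenerate form on a plane has only two null directions, so the involution fixes one column and exchanges the other two. Name the fixed one $\mathbf m_\tau$.

Equation (20) for $q$ is $\sum c_\alpha\mathbf m_\alpha=0$, so $n\propto c$. The $\tau$ components of (21) for $\alpha=e,\mu$ give $c_em_{e\tau}=c_\mu m_{\mu\tau}$. This is (2), and the form (1) follows.

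**Diagonal links.** Some singlet $s$ has $x_s\parallel q$. By (21),

$$
\det(\mathbf e_\tau,\mathbf m_\tau,x_s)=\det(\mathbf e_e,\mathbf m_\mu,x_s)=0. \tag{22}
$$

There are finitely many choices of $s$ and of the flavor labels, and the couplings are generic. So (22) holds identically in the couplings.

Let $a$ be a field with a diagonal link and $x_a\ne0$. Then $x_a$ lies in $\Pi$ and is null for $B$. It is thus parallel either to $\mathbf m_\tau$ or to $u=c_e\mathbf m_e-c_\mu\mathbf m_\mu$. Here $u_\tau=0$, and $u_\mu\ne0$ because $\mathbf e_e\notin\Pi$.

Suppose $x_a\parallel u$, and vary $\mathcal M_{aa}$ alone. This changes $m$ by a nonzero multiple of $uu^T$ and $x_s$ by a multiple of $u$. It leaves $\Pi$ and $\mathbf m_\tau$ fixed. The plane spanned by $\mathbf e_\tau$ and $\mathbf m_\tau$ does not contain $u$, so the first condition in (22) shows that $x_s$ does not move. The second then fixes the direction of $\mathbf m_\mu$. But $\mathbf m_\mu$ changes by a nonzero multiple of $u$, which is not parallel to it. This contradiction shows that every field with a diagonal link has $x_a\in\mathbb C\,\mathbf m_\tau$.

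**Two flavons.** Assume now that there are at most two flavons. Consider a closed chain of links $a_1a_2,\dots,a_ka_1$ with $k$ odd, among fields that have no diagonal link. Let $v_i\in\mathbb Z_{\ge0}^2$ be the flavon exponents of the $i$-th link, and form the cyclic alternating sums

$$
r_i=v_i-v_{i+1}+\dots+v_{i+k-1}.
$$

The monomial with exponents $r_i$ has exactly the charge needed for the term $a_ia_i$. That term is forbidden, so each $r_i$ has a negative component. Since $r_i+r_{i+1}=2v_i$, consecutive $r_i$ cannot be negative in the same component. This is impossible around an odd chain.

The fields without diagonal links, which include the three flavors, can therefore be given signs $\sigma_a=\pm1$ that are opposite across every link between them. Denote by a bar the projection modulo $\mathbf m_\tau$. All other fields have $\bar x_a=0$, so (19) gives

$$
\sum_\alpha\sigma_\alpha\left(\bar{\mathbf e}_\alpha\bar{\mathbf m}_\alpha^T+\bar{\mathbf m}_\alpha\bar{\mathbf e}_\alpha^T\right)=\sum_{a,b}(\sigma_a+\sigma_b)\mathcal M_{ab}\,\bar x_a\bar x_b^T=0. \tag{23}
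$$

Now $\bar{\mathbf m}_\tau=0$, while $\bar{\mathbf m}_e$ and $\bar{\mathbf m}_\mu$ are nonzero and parallel. So (23) makes a nontrivial combination of $\mathbf e_e$ and $\mathbf e_\mu$ proportional to $\mathbf m_\tau$. This means $m_{\tau\tau}=0$, a contradiction, and the proof is complete.

In our model the odd chain that needs the third flavon is the triangle $N_0,N_e,N_\mu$. The proof does not cover large charged lepton rotations, or theories that omit allowed operators.

To summarize, one anomalous $\mathcal U(1)$ with $SU(5)$-universal charges reproduces the charged fermion hierarchies and gives a viable neutrino texture with normal ordering and $m_1=0$. The gaps left by the flavon charges create the texture and also protect it from kinetic mixing. Under the assumptions of Section 2, fewer than three flavons cannot do this. With spontaneous CP violation, four parameters describe the whole neutrino mass matrix, and $\theta_{23}$ and $\delta$ are both predicted. Both versions would be excluded by inverted ordering, by $\sin^2\theta_{23}$ below about $0.47$, or by large CP violation in neutrino oscillations.

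## References

[1] Q. Shafi and Z. Tavartkiladze, Phys. Lett. B 482 (2000) 145, hep-ph/0002150.

[2] R. Barbieri et al., hep-ph/9807235.

[3] G. Altarelli and R. Franceschini, hep-ph/0512202; G. Arcadi, S. Marciano and D. Meloni, arXiv:2205.02565.

[4] M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.

[5] I. Esteban et al. (NuFit 7.0), arXiv:2612.27390.

[6] P. H. Frampton, S. L. Glashow and D. Marfatia, hep-ph/0201008; W. Grimus, A. S. Joshipura, L. Lavoura and M. Tanimoto, hep-ph/0405016; L. Lavoura, hep-ph/0411232; T. Araki, J. Heeck and J. Kubo, arXiv:1203.4951.

[7] J. Liao, D. Marfatia and K. Whisnant, arXiv:1508.07364.

[8] K. S. Babu, S. C. Chandrasekar and Z. Tavartkiladze, arXiv:2602.24253 (Model I).

[9] K. Harigaya, M. Ibe and T. T. Yanagida, arXiv:1205.2198.

[10] S. F. King, arXiv:1512.07531.

[11] M. Green and J. Schwarz, Phys. Lett. B 149 (1984) 117; M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B 289 (1987) 589.

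[12] N. Maekawa, hep-ph/0104200; N. Maekawa and T. Yamashita, hep-ph/0202050.

[13] M. Leurer, Y. Nir and N. Seiberg, hep-ph/9310320. For the lifting of zeros by kinetic terms see G. Eyal and Y. Nir, hep-ph/9801411; J. R. Espinosa and A. Ibarra, hep-ph/0405095.

[14] F. Feruglio, A. Strumia and A. Titov, arXiv:2305.08908.

[15] H. Zhang, arXiv:1110.6838.

[16] S. Antusch and V. Maurer, arXiv:1306.6879.

[17] S. Antusch, J. Kersten, M. Lindner, M. Ratz and M. A. Schmidt, hep-ph/0501272.

[18] Y. Nir and R. Rattazzi, hep-ph/9603233.
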